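\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Lieb-Liniger One-Body Correlation Function through Seventh Order\\ and the $1/p^6$ and $1/p^8$ Momentum Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the short-distance expansion of the real part of the one-body correlation function of the Lieb-Liniger gas through order $|z|^7$, three orders beyond earlier work. The formulas are exact for any coupling and in every Bethe eigenstate of a finite ring. They yield the $1/p^6$ and $1/p^8$ corrections to the $1/p^4$ tail of the momentum distribution. In the ground state, all coefficients reduce to three moments of the rapidity distribution and their first derivatives. The $1/p^6$ coefficient is negative in the mean-field regime and positive in the Tonks-Girardeau regime.
\end{abstract}
\maketitle

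{\it Introduction.}
The short-distance expansion
\begin{equation}
{\rm Re}\,g_1(z)=n\sum_{m\ge0}c_m|nz|^m,\qquad g_1(z)=\langle\hat\Psi^\dagger(z)\hat\Psi(0)\rangle,
\end{equation}
of the Lieb-Liniger gas \cite{LL} of density $n$ is known to all orders for impenetrable bosons \cite{TG}, and perturbatively near that limit \cite{JM}. At arbitrary coupling, Olshanii and Dunjko \cite{OD} found $c_1$, $c_2$, $c_3$ and the $1/p^4$ momentum tail in the ground state. The coefficient $c_4$ was stated in \cite{DO} and derived by Olshanii, Dunjko, Minguzzi and Lang \cite{ODML}, who raised $c_5$ and the $1/p^6$ term as the next problem. To our knowledge, $c_4$ is still the last known coefficient. Here we find $c_5$, $c_6$ and $c_7$, and with them two more terms of the tail.

Our approach builds on several earlier ideas. Correlations of three or more particles at a single point are known exactly \cite{CSZ,KCI,Pozsgay,BPC}. Mean values of currents are given by the inverse Gaudin matrix \cite{BPP}, and antisymmetrized products of currents factorize \cite{Zam}. In spin chains, short-range correlators are polynomials in one function of two variables \cite{BJMST}, whose coefficients can be fixed on small systems \cite{DFS}; see also \cite{Fukai}. We derive the few identities of this kind that we need directly for the Bose gas. They reduce each $c_m$ to fourteen unknown numbers, which we determine from three exactly solvable families of states.

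\medskip
{\it Model and notation.}
We set $\hbar=2m=1$ and place $N$ bosons on a ring of length $L$, with
\[
H=-\sum_j\partial_j^2+2c\sum_{j<l}\delta(z_j-z_l),\qquad n=N/L,\qquad \gamma=c/n .
\]
For $z_1<\dots<z_N$, a Bethe state with rapidities $\lambda_a$ is
\begin{equation}
f=\sum_{\pi\in S_N}\prod_{j<l}\Big(1-\frac{ic}{\lambda_{\pi l}-\lambda_{\pi j}}\Big)\exp\Big(i\sum_j\lambda_{\pi j}z_j\Big).
\label{f}
\end{equation}
Write $\lambda_{ab}=\lambda_a-\lambda_b$. Carrying the particle with rapidity $\lambda_a$ around the ring multiplies a term of (\ref{f}) by
$e^{iZ_a}=e^{i\lambda_aL}\prod_{b\ne a}(\lambda_{ab}-ic)/(\lambda_{ab}+ic)$.
The Bethe equations are $e^{iZ_a}=1$, and the Gaudin matrix is
\begin{equation}
G_{ab}=\frac{\partial Z_a}{\partial\lambda_b}=\delta_{ab}\Big(L+\sum_l\varphi(\lambda_{al})\Big)-\varphi(\lambda_{ab}),\qquad
\varphi(\lambda)=\frac{2c}{\lambda^2+c^2}.
\end{equation}
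For $c>0$ it is positive definite. We also use $c<0$ as a tool, for states in which $G$ is invertible.

For polynomials $K$ and $P$ in the rapidities, define
\begin{equation}
\omega[K]=\sum_{a,b}(G^{-1})_{ab}\,K,\qquad
\Omega[P]=\sum_{a,b,a',b'}(G^{-1})_{ab}(G^{-1})_{a'b'}\,\lambda_{aa'}\lambda_{bb'}\,P .
\end{equation}
In $K$ we use the variables $\kappa=(\lambda_a+\lambda_b)/2$ and $d=\lambda_{ab}$. In $P$ we use
\[
\bar\kappa=\tfrac14(\lambda_a+\lambda_{a'}+\lambda_b+\lambda_{b'}),\qquad
A=\tfrac12(\lambda_{aa'}^2+\lambda_{bb'}^2),\qquad
X=(\lambda_{ab}+\lambda_{a'b'})^2 .
\]
We abbreviate $\omega(\eta,\eta')=\omega[\eta(\lambda_a)\eta'(\lambda_b)]$ and $\omega_{ij}=\omega(\lambda^i,\lambda^j)$, so that $\omega_{0j}=\sum_a\lambda_a^j/L$. Four minors of the symmetric matrix $\omega_{ij}$ will appear:
\begin{equation}
\begin{aligned}
M_0&=\omega_{00}\omega_{11}-\omega_{01}^2,& M_1&=\omega_{00}\omega_{13}-\omega_{01}\omega_{03},\\
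M_2&=\omega_{01}\omega_{12}-\omega_{02}\omega_{11},\qquad& M_3&=\omega_{00}\omega_{22}-\omega_{02}^2 .
\end{aligned}
\end{equation}
Expanding the definition of $\Omega$ gives
\begin{equation}
\Omega[1]=2M_0,\quad\Omega[A]=2M_1-6M_2,\quad\Omega[\bar\kappa^2]=\tfrac14(M_1+M_2+M_3),\quad\Omega[X]=4(M_1+M_2-M_3).
\label{OmegaM}
\end{equation}
Our targets are the one-sided derivatives $\Gamma_m={\rm Re}\,g_1^{(m)}(0^+)=m!\,n^{m+1}c_m$.

\medskip
{\it Averages of local operators.}
A {\it cluster} $F$ is a polynomial in $u_1,\dots,u_k$ and $v_1,\dots,v_{k'}$. The $u_j$ differentiate $f$ with respect to $k$ consecutive coordinates, and the $v_j$ differentiate $f^*$ with respect to $k'$ consecutive coordinates. The {\it weight} of $F$ is $w(F)=k+k'+\deg F$.

To form $\langle F(y)\rangle$, apply these derivatives and set the coordinates involved equal to $y$. Then integrate $f^*f$ over the remaining ordered coordinates and divide by the norm. For two clusters, $\langle F(0)F'(y)\rangle$ includes a sum over the number of particles between them. Its limit as $y\to0^+$ is $\langle FF'\rangle$, where the product $FF'$ lists the variables of $F$ before those of $F'$.

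Let $\Psi$, $\Psi^\dagger$ and $\rho$ be the polynomial $1$ with $(k,k')=(1,0)$, $(0,1)$ and $(1,1)$. Then $g_1(z)=\langle\Psi(0)\Psi^\dagger(z)\rangle$, and $\langle\rho^k\rangle=\langle\hat\Psi^{\dagger k}\hat\Psi^k\rangle$. Let $D_r$ denote multiplication by $\sum_ju_j^r-\sum_j(-v_j)^r$. Three facts about clusters, (a)--(c), carry the argument.

\smallskip
(a) {\it Contact condition.} For any rapidities, (\ref{f}) obeys
\begin{equation}
(u_{j+1}-u_j)S\equiv cS
\label{contact}
\end{equation}
whenever $S$ is symmetric in $u_j,u_{j+1}$, and likewise for $v$. Here $\equiv$ means that the two sides are interchangeable in all averages. Exchanging $u_j$ and $u_{j+1}$ changes a polynomial by a term of the form $(u_{j+1}-u_j)S$, and (\ref{contact}) lowers the degree of that term. Hence every cluster is equivalent to one of no higher weight that is symmetric in the $u$'s and in the $v$'s. For the same reason, a commutator $[F,F']$ is equivalent to a cluster of weight at most $w(F)+w(F')-1$.

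Moving a cluster also moves two integration limits. Therefore
\begin{equation}
\frac{d}{dy}\langle F(0)F'(y)\rangle=\langle F(0)({\cal D}F')(y)\rangle,\qquad{\cal D}F'=D_1F'+[\rho,F'] .
\label{move}
\end{equation}
It follows that $g_1^{(m)}(0^+)=\langle\Psi\,{\cal D}^m\Psi^\dagger\rangle$ is the average of a sum of clusters with $k=k'$ and weight at most $m+2$.

\smallskip
(b) {\it Currents.} Introduce the one-body cluster $I_r=(u^r-(-v)^r)/(u+v)$ and the two-body clusters $U=u_1+u_2$, $V=v_1+v_2$. Equation (\ref{contact}) gives
\[
[\rho,I_2]\equiv0,\qquad[\rho,I_3]\equiv\tfrac c2(U+V),\qquad[\rho,I_4]\equiv\tfrac c2(U^2-V^2),
\]
where $U^2$ and $V^2$ are squares of polynomials. It also gives $[\rho,U-V]=u_3-u_1-v_3+v_1\equiv0$. Thus the clusters
\[
J_1=\rho,\qquad J_2=I_2,\qquad J_3=I_3-\tfrac c2\rho^2,\qquad J_4=I_4-\tfrac c2(U-V)
\]
have weight $r+1$ and satisfy
\begin{equation}
{\cal D}J_r\equiv D_r\rho .
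\label{cont}
\end{equation}

Take a polynomial $\eta$ and shift the rapidities of $f$, but not of $f^*$, by $\epsilon\sum_b(G^{-1})_{ab}\eta(\lambda_b)$. Then $e^{iZ_a}=1+i\epsilon\eta(\lambda_a)+O(\epsilon^2)$. Write $\eta F$ for $F$ multiplied by $\sum_j\eta(-iu_j)$, and $\langle\cdot\rangle_\epsilon$ for the shifted averages.

Now put $F'=J_r$ in (\ref{move}) and integrate over $0<y<L$. On the left, the lower limit gives $FJ_r$. The upper limit, once $J_r$ is carried around the ring, gives $J_rF+i\epsilon(\eta J_r)F$. On the right, (\ref{cont}) produces the sum of $u^r-(-v)^r$ over the particles outside $F$. The same sum over all particles equals $i^r$ times the shift of $\sum_a\lambda_a^r$. We obtain
\begin{equation}
i^r\epsilon\,r\,\omega(\lambda^{r-1},\eta)\,\langle F\rangle=\big\langle D_rF+[J_r,F]\big\rangle_\epsilon+i\epsilon\big\langle(\eta J_r)F\big\rangle+O(\epsilon^2).
\label{ward}
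\end{equation}
Setting $\epsilon=0$ gives the first identity below. Taking $F$ to be the empty cluster gives the second:
\begin{equation}
\langle D_rF\rangle=-\langle[J_r,F]\rangle,\qquad\langle\eta J_r\rangle=i^{r-1}r\,\omega(\lambda^{r-1},\eta).
\label{two}
\end{equation}

Next, multiply (\ref{cont}) by $\sum_j\eta'(-iu_j)$ for a second polynomial $\eta'$. The result is
\[
D_1(\eta'J_r)+[J_1,\eta'J_r]\equiv D_r(\eta'\rho)+[J_r,\eta'\rho].
\]
Subtract (\ref{ward}) with index $r$ and $F=\eta'\rho$ from (\ref{ward}) with index $1$ and $F=\eta'J_r$. The shifted averages cancel, and
\begin{equation}
\big\langle(\eta\rho)(\eta'J_r)-(\eta J_r)(\eta'\rho)\big\rangle=i^{r-1}r\big[\omega(1,\eta)\,\omega(\lambda^{r-1},\eta')-\omega(\lambda^{r-1},\eta)\,\omega(1,\eta')\big].
\label{minor}
\end{equation}
By (\ref{two}) and (\ref{minor}), each of the fourteen quantities
\begin{equation}
\omega_{ij}\quad(i\le j,\ \ i+j=0,2,4,6),\qquad M_0,\ M_1,\ M_2,\ M_3
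\label{list}
\end{equation}
is the average of a sum of clusters of weight at most $8$.

\smallskip
(c) {\it Counting.} Average over a state and its mirror image $\lambda_a\to-\lambda_a$. This turns $g_1$ into ${\rm Re}\,g_1$ and leaves the quantities (\ref{list}) unchanged. It also annihilates every symmetric homogeneous cluster of odd degree.

Start from a cluster with $k=k'$ and weight at most $9$. By (a), only its symmetric homogeneous parts of even degree matter, and these have $2k+\deg\le8$. Either $k\le2$ or $\deg\le2$, so such a part is a polynomial in the first two power sums of the $u_j$ and of the $-v_j$. Replacing $-v_j$ by $u_j$ changes it by $D_1F_1+D_2F_2$ for some clusters $F_1,F_2$. By (\ref{two}) and (a), this difference has the same average as clusters with one more particle and no higher weight.

We repeat the procedure, which ends because $k\le4$. What remains are symmetric polynomials in the $u_j$ alone, of even degree at most $8-2k$. For $k=1,2,3,4$ there are $4,6,3,1$ independent ones, fourteen in total.

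Thus $\Gamma_0,\dots,\Gamma_7$ and the quantities (\ref{list}) are all linear combinations of the same fourteen averages. The coefficients do not depend on $N$, $L$ or the state. By dimensional analysis they are monomials in $c$, and so is the determinant of the $14\times14$ matrix belonging to (\ref{list}).

We show below that the quantities (\ref{list}) are linearly independent for $c<0$. The determinant is then nonzero for every $c\ne0$, and so
\begin{equation}
\Gamma_m=\omega[K_m]+\Omega[P_m],\qquad m\le7 .
\label{ansatz}
\end{equation}
Here $K_m$ is an even symmetric polynomial of degree at most $6$, and $P_m$ is a combination of $1,\bar\kappa^2,A,X$. Their coefficients are powers of $c$, given by the same expressions for both signs of $c$.

\medskip
{\it Short-range expansion through $|z|^7$.}
Put $K=\sum_mK_mz^m/m!$ and $P=\sum_mP_mz^m/m!$, with $z>0$. All identities involving $K$ and $P$ are meant through order $z^7$. We take $c<0$ and evaluate (\ref{ansatz}) on three families of states.

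Each state is first taken at rest and then boosted by $k_0\in2\pi\mathbb Z/L$. The boost leaves $G$ unchanged and multiplies ${\rm Re}\,g_1$ by $\cos k_0z$. The three steps determine $K$ and $P$ uniquely. With zero on the left side of (\ref{ansatz}), the same steps give $K=P=0$, which is the independence needed in (c).

\smallskip
(i) {\it One bound state.} Consider the $N$-body bound state $f\propto\exp(\frac c2\sum_{j<l}|z_j-z_l|)$. Its rapidities are $ict$ with $t=-\frac{N-1}2,\dots,\frac{N-1}2$, up to corrections exponentially small in $L$ \cite{strings}. As $L\to\infty$, $\varphi$ diverges exponentially between neighboring rapidities. Hence $G^{-1}$ tends to the inverse of $G$ compressed to the constant vector, $(G^{-1})_{ab}\to1/(NL)$, and $L\,\Omega[P]\to0$.

To compute $g_1$, let $l(y)$ count the $N-1$ spectator particles to the left of a point $y$, and put $\nu_l=|c|\,l(N-l)$. The product of the two wavefunctions is $\exp(-\int R\,dy)$, where
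\[
R=\nu_l\quad(y<0),\qquad R=\tfrac12(\nu_l+\nu_{l+1})\quad(0<y<z),\qquad R=\nu_{l+1}\quad(y>z).
\]
Each spectator outside $(0,z)$ integrates to one factor $1/\nu_l$, and the norm is $L/(\nu_1\cdots\nu_{N-1})$. The spectators inside $(0,z)$ generate the exponential of a bidiagonal matrix, with diagonal entries $-(\nu_l+\nu_{l+1})/2$ and entries $\nu_{l+1}$ above them. With $t=l-\frac{N-1}2$ and $s=\frac{N^2-1}4$, this reads
\begin{equation}
\sigma_N(z):=NLg_1(z)=N\sum_t(e^{cz{\cal M}}1)(t),\qquad
({\cal M}\chi)(t)=(t^2+t-s)\chi(t+1)+(s-t^2)\chi(t).
\end{equation}
The first iterates are ${\cal M}1=t$, ${\cal M}^21=2t^2+t-s$, and
\begin{align*}
{\cal M}^31&=6t^3+8t^2+(3-5s)t-3s,\\
{\cal M}^41&=24t^4+60t^3+(54-28s)t^2+(17-42s)t+5s^2-17s .
\end{align*}
Transposing ${\cal M}$ amounts to $t\to-t$, so $\sum_t{\cal M}^{i+j}1=\sum_t({\cal M}^i1)(-t)\,({\cal M}^j1)(t)$. The means of $t^2$, $t^4$, $t^6$ are $s/3$, $s(3s-1)/15$, $s(3s^2-3s+1)/21$. We find $\sigma_N=N^2\sum_mb_m(cz)^m/m!$, with
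\begin{gather*}
b_0=1,\qquad b_1=0,\qquad b_2=b_3=-\frac s3,\qquad b_4=\frac{7s^2}{15}-\frac{3s}5,\qquad b_5=2s^2-\frac{5s}3,\\
b_6=-\frac{31s^3}{21}+\frac{341s^2}{35}-\frac{691s}{105},\qquad b_7=-\frac{247s^3}{15}+\frac{884s^2}{15}-35s .
\end{gather*}

Equation (\ref{ansatz}) now states that
\[
S_N(k_0):=\sum_{t,t'}K(k_0+ict,\,k_0+ict')=\sigma_N(z)\cos k_0z .
\]
At each order in $z$ this is a polynomial identity in $k_0$. In the combination $S_{N+1}(k_0)+S_{N-1}(k_0)-S_N(k_0+\frac{ic}2)-S_N(k_0-\frac{ic}2)$, everything cancels except $2K(k_0+\frac{icN}2,k_0-\frac{icN}2)$. Therefore $K=\cos(\kappa z)\,\ell(z,d)$, where
\[
2\ell(z,icN)=\sigma_{N+1}+\sigma_{N-1}-2\cosh(cz/2)\,\sigma_N .
\]
Substituting $N^2=-d^2/c^2$ gives $\ell=\sum_m\ell_mz^m/m!$, with
\begin{equation}
\begin{gathered}
\ell_0=1,\quad\ell_1=0,\quad\ell_2=\frac{3d^2}4,\quad\ell_3=\frac{cd^2}2,\quad\ell_4=\frac{9d^4}{16}+c^2d^2,\quad\ell_5=\frac{25cd^4}{12}+\frac{7c^3d^2}3,\\
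\ell_6=\frac{145d^6}{192}+\frac{113c^2d^4}{12}+\frac{53c^4d^2}6,\qquad
\ell_7=\frac{3773cd^6}{480}+\frac{105c^3d^4}2+\frac{671c^5d^2}{15}.
\end{gathered}
\label{ell}
\end{equation}

\smallskip
(ii) {\it Two unbound atoms.} For real rapidities $\pm q$ we have $f\propto\cos q(z_2-z_1-L/2)$, with $2q\tan(qL/2)=c$. Put $d=2q$ and $\varphi=\varphi(d)$. Direct integration gives
\[
g_1=\frac2L\cos qz+\frac{2\varphi}{L(L+2\varphi)}\Big[\frac cq\sin qz-cz\cos qz+2qz\sin qz\Big].
\]
Inverting the $2\times2$ matrix $G$ gives
\[
\omega[K]=\frac2L\cos qz+\frac{2\varphi\,(\ell-\cos qz)}{L(L+2\varphi)},\qquad
\Omega[P]=\frac{2d^2\,P|_{A=d^2,\,X=0}}{L(L+2\varphi)} .
\]
Including the boost, we conclude that $P=\cos(\bar\kappa z)\,Q^0(z,A)+\xi(z)X$, where $\xi$ is still unknown and
\[
d^2Q^0(z,d^2)=\varphi(d)\Big[\cos qz-\ell(z,d)+\frac cq\sin qz-cz\cos qz+2qz\sin qz\Big].
\]
At every order the bracket is divisible by $d^2(d^2+c^2)$, as (\ref{ansatz}) requires. The coefficients of $z^m/m!$ in $Q^0$ vanish for $m\le3$, and
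\begin{equation}
Q^0_4=-2c,\quad Q^0_5=-\frac{14c^2}3,\quad Q^0_6=-\frac c6(7A+106c^2),\quad Q^0_7=-\frac{c^2}{15}(233A+1342c^2).
\label{Q0}
\end{equation}

\smallskip
(iii) {\it An atom and a dimer.} By scaling we may set $c=-2$. We drop terms exponentially small in $L$. The Bethe equations then have the solution $(i,0,-i)$. In terms of the three gaps $r_j$ between the particles on the ring, (\ref{f}) becomes
\[
f\propto\sum_je^{-r_j}-3\sum_{j<l}e^{-r_j-r_l}.
\]
This function has squared norm $3L(L-4)$ on $[0,L]^3$. Fix two particles at distance $r<L/2$. Up to a phase, the Fourier transform in the third coordinate at $p\ne0$ is
\[
\frac4{1+p^2}\Big[(1-2e^{-r})\cos\frac{pr}2-\frac{2e^{-r}}p\sin\frac{pr}2\Big].
\]
Squaring and integrating over the two fixed particles gives the occupation numbers
\[
n(p)=\frac8{L(1+p^2)^2}+\frac{32\,(5p^2-7)}{L(L-4)(1+p^2)^3(4+p^2)},\qquad p\neq0 .
\]
We transform back and fix the constant by $g_1(0)=3/L$:
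\[
g_1=\frac{1+2(1+z)e^{-z}}L+\frac{8\,[1+e^{-2z}-(2+z^2)e^{-z}]}{L(L-4)} .
\]

As in (i), $G^{-1}$ is the inverse of $G$ compressed to vectors that are constant on the dimer. The compressed matrix is
\[
\begin{pmatrix}2L+\Phi&-\Phi\\-\Phi&L+\Phi\end{pmatrix},\qquad\Phi=\varphi(i)+\varphi(-i)=-\frac83,
\]
and its determinant is $2L(L-4)$. Insert its inverse into (\ref{ansatz}). The terms proportional to $1/L$ agree by (i). The rest, multiplied by the determinant, is
\begin{align*}
16\big[1+e^{-2z}-(2+z^2)e^{-z}\big]={}&\frac{16}3\Big[1+(1+z)e^{-z}-2\cosh\frac z2\,\ell(z,i)\Big]\\
&+4\Big(1-\cosh\frac z2\Big)Q^0(z,-1)-16\,\xi(z).
\end{align*}
The derivatives of $\cosh(z/2)\,\ell(z,i)$ at $0$ of orders $2,\dots,7$ are $-\frac12$, $1$, $-\frac92$, $17$, $-118$, $\frac{2211}2$. The equation gives $\xi=O(z^6)$. Writing $\xi_m=\xi^{(m)}(0)$, its orders $6$ and $7$ read
\[
512=1232-60-16\xi_6,\qquad-1344=-11760+392-16\xi_7 .
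\]
Restoring the powers of $c$, we obtain
\begin{equation}
\xi_6=-\frac{165}8\,c,\qquad\xi_7=-\frac{1253}8\,c^2 .
\label{xi}
\end{equation}

\smallskip
All coefficients are now fixed. For every $c>0$, every $N$ and $L$, and every Bethe eigenstate,
\begin{equation}
{\rm Re}\,g_1(z)=\omega\big[\cos(\kappa z)\,\ell(|z|,d)\big]+\Omega\big[\cos(\bar\kappa z)\,Q^0(|z|,A)+\xi(|z|)X\big]+O(z^8),
\label{main}
\end{equation}
with $\ell$, $Q^0$ and $\xi$ given by (\ref{ell}), (\ref{Q0}) and (\ref{xi}).

To display the individual orders, we abbreviate
\begin{align*}
T_3={}&\omega_{04}-4\omega_{13}+3\omega_{22}+c^2(\omega_{02}-\omega_{11})-2cM_0,\\
T_4={}&\omega_{06}-6\omega_{15}+15\omega_{24}-10\omega_{33}+5c^2(\omega_{04}-4\omega_{13}+3\omega_{22})+4c^4(\omega_{02}-\omega_{11})\\
&-8c^3M_0-c\,(32M_1+24M_2-30M_3).
\end{align*}
These are the combinations that give the local correlations in the thermodynamic limit: $T_3=c^2\langle\rho^3\rangle$ and $T_4=\frac52c^3\langle\rho^4\rangle$ \cite{KCI,Pozsgay}. Expanding (\ref{main}) with the help of (\ref{OmegaM}) gives
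\[
\Gamma_1=0,\qquad\Gamma_2=\omega_{02}-2\omega_{11},\qquad\Gamma_3=c(\omega_{02}-\omega_{11}),\qquad\Gamma_4=2T_3-3\omega_{04}+4\omega_{13},
\]
and the three new coefficients
\begin{align}
\Gamma_5={}&\tfrac{14}3cT_3-c\,(3\omega_{04}-2\omega_{13}-\omega_{22}),\label{G5}\\
\Gamma_6={}&3T_4+\tfrac{17}3c^2T_3-\tfrac13(13\omega_{06}-60\omega_{15}+60\omega_{24}-10\omega_{33})\nonumber\\
&-\tfrac23c^2(14\omega_{04}-11\omega_{13}-3\omega_{22})+\tfrac43c\,(14M_1+3M_2),\label{G6}\\
\Gamma_7={}&\tfrac{217}{10}cT_4+\tfrac83c^3T_3-\tfrac73c\,(11\omega_{06}-36\omega_{15}+30\omega_{24}-5\omega_{33})\nonumber\\
&-\tfrac23c^3(46\omega_{04}-37\omega_{13}-9\omega_{22})+\tfrac43c^2(46M_1+9M_2).\label{G7}
\end{align}
Equations (\ref{G5})--(\ref{G7}) are {\it our first main result}.

\medskip
{\it Thermodynamic limit and the ground state.}
For a state with filling function $\theta(\lambda)$, the inversion of $G$ becomes an integral equation in the standard way \cite{Pozsgay}:
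\begin{equation}
\omega_{ij}\to\int\frac{d\lambda}{2\pi}\,\theta(\lambda)\,\lambda^ih_j(\lambda),\qquad
h_j(\lambda)=\lambda^j+\int\frac{d\lambda'}{2\pi}\,\varphi(\lambda-\lambda')\,\theta(\lambda')\,h_j(\lambda').
\label{TL}
\end{equation}
In the ground state, $\theta=1$ on $[-B,B]$ and $\theta=0$ elsewhere. Then $\omega_{0j}=n^{j+1}e_j(\gamma)$, where $e_2$ is the Lieb-Liniger energy function and $e_4,e_6$ are the next even moments of the rapidity distribution.

The remaining $\omega_{ij}$ follow by moving the endpoints, as in \cite{Ristivojevic}. Let $i$ be even and $j$ odd. Translating the interval gives
\[
i\,\omega_{i-1,j}+j\,\omega_{i,j-1}=h_i(B)h_j(B)/\pi .
\]
Widening it gives $\partial_B\omega_{0i}=h_0(B)h_i(B)/\pi$. Eliminating the boundary values, we find
\[
i\,\omega_{i-1,j}+j\,\omega_{i,j-1}=j\,\omega_{0,j-1}\,\partial_n\omega_{0i}.
\]
In units where $n=1$ and $c=\gamma$, the chemical potential is $\mu=3e_2-\gamma e_2'$, and
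\begin{equation}
\begin{gathered}
\omega_{0j}=e_j,\qquad\omega_{1,j-1}=e_j-\frac\gamma je_j'\qquad(j=2,4,6),\\
\omega_{22}=e_2\mu-\tfrac23\omega_{13},\qquad\omega_{24}=e_4\mu-\tfrac25\omega_{15},\qquad
\omega_{33}=\tfrac34\big[e_2(5e_4-\gamma e_4')-\omega_{24}\big].
\end{gathered}
\label{ground}
\end{equation}
Also $\omega_{00}=1$, and $\omega_{ij}=0$ for odd $i+j$. Substitution into (\ref{G5})--(\ref{G7}) expresses $c_m=\Gamma_m/m!$ through $e_2,e_4,e_6$ and their first derivatives. In particular,
\begin{equation}
c_5=\frac\gamma{360}\Big[20\gamma e_4'-75e_4+135e_2^2-45\gamma e_2e_2'-28\gamma e_2+7\gamma^2(\gamma+2)e_2'\Big].
\label{c5}
\end{equation}

Three comparisons test these formulas. None of them was used in the derivation.

First, $\Gamma_2$, $\Gamma_3$ and $\Gamma_4$ reproduce $c_2$ and $c_3$ of \cite{OD} and $c_4$ of \cite{ODML}.

Second, as $\gamma\to\infty$ we have $T_3=O(\gamma^{-4})$ and $T_4=O(\gamma^{-9})$ \cite{Pozsgay}. In the other terms we insert $\varphi(\lambda)=2/c-2\lambda^2/c^3+\dots$ into (\ref{TL}). All positive powers of $\gamma$ cancel, leaving
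\[
c_5\to-\frac{11\pi^4}{1350},\qquad c_6\to-\frac{\pi^6}{5040},\qquad c_7\to\frac{61\pi^6}{264600}.
\]
These are the Tonks-Girardeau values \cite{TG}.

Third, as $\gamma\to0$ the moments behave as $e_2\simeq\gamma$, $e_4\simeq2\gamma^2$ and $e_6\simeq5\gamma^3$ \cite{ODML,Ristivojevic}. Then $\Gamma_5\simeq2\gamma^3$ and $\Gamma_7\simeq\frac{15}2\gamma^4$, while the terms of order $\gamma^3$ in $\Gamma_6$ cancel. By (\ref{tail}) below, this matches the Bogoliubov distribution at $n=1$,
\[
\frac12\Big[\frac{p^2+2\gamma}{\sqrt{p^4+4\gamma p^2}}-1\Big]=\frac{\gamma^2}{p^4}-\frac{4\gamma^3}{p^6}+\frac{15\gamma^4}{p^8}-\dots
\]

\medskip
{\it High-$p$ momentum distribution.}
The occupation numbers are $n(p)=\int_0^Le^{-ipz}g_1(z)\,dz$, with $p\in2\pi\mathbb Z/L$. On $[0,L]$ the function ${\rm Re}\,g_1$ is smooth up to the endpoints and symmetric about $L/2$. Repeated integration by parts therefore gives
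\begin{equation}
\frac{n(p)+n(-p)}2=\frac{C_4}{p^4}+\frac{C_6}{p^6}+\frac{C_8}{p^8}+O(p^{-10}),\qquad
C_4=2\Gamma_3,\quad C_6=-2\Gamma_5,\quad C_8=2\Gamma_7 .
\label{tail}
\end{equation}
Equation (\ref{tail}), with (\ref{G5}) and (\ref{G7}), is {\it our second main result}.

In the ground state $n(p)$ is even, and $C_4=n^4\gamma^2e_2'$ is the coefficient found in \cite{OD}. The next one is
\begin{equation}
C_6=\frac23\,n^6\gamma\Big[75e_4-20\gamma e_4'-135e_2^2+45\gamma e_2e_2'+28\gamma e_2-7\gamma^2(\gamma+2)e_2'\Big].
\end{equation}
In terms of the chemical potential, the two limits are
\begin{equation}
\frac{p^4n(p)}{C_4}=
\begin{cases}
1-2\,\dfrac\mu{p^2}+\dfrac{15}4\dfrac{\mu^2}{p^4}+\dots,&\gamma\to0,\\[3mm]
1+\dfrac{22}{15}\dfrac\mu{p^2}+\dfrac{61}{35}\dfrac{\mu^2}{p^4}+\dots,&\gamma\to\infty .
\end{cases}
\label{limits}
\end{equation}
Since $C_6$ is continuous in $\gamma$, it vanishes at some finite coupling. At that coupling the relative correction to the $1/p^4$ law is only of order $1/p^4$.

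\medskip
{\it Harmonically trapped gas.}
For a trapped cloud we use the local density approximation, as in \cite{OD}; this step is not exact. Each $C_j$ is replaced by its integral along the cloud, with local chemical potential $\mu_0(1-z^2/z_0^2)$. In both limits of (\ref{limits}), the coefficients $C_4,C_6,C_8$ scale as $\mu^2,\mu^3,\mu^4$. The integration therefore multiplies the two correction terms by $6/7$ and $16/21$. The $1/p^4$ tail of the trapped gas acquires the factor
\begin{equation}
1-\frac{12}7\frac{\mu_0}{p^2}+\frac{20}7\frac{\mu_0^2}{p^4}\quad\text{(Thomas-Fermi)},\qquad
1+\frac{44}{35}\frac{\mu_0}{p^2}+\frac{976}{735}\frac{\mu_0^2}{p^4}\quad\text{(Tonks-Girardeau)}.
\end{equation}
In ordinary units, $p^2$ stands for $p^2/2m$.

\medskip
{\it Concluding remarks.}

(a) Equations (\ref{main}) and (\ref{tail}) are exact at finite $N$ and $L$. As in \cite{OD,ODML}, the thermodynamic limit is taken coefficient by coefficient. We have not proved that the remainders are uniform in the system size. We have also not computed ${\rm Im}\,g_1$, which vanishes in the ground state and in thermal equilibrium.

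(b) Reference \cite{OD} conjectured that the $1/p^4$ law sets in at $p^2\gg\mu$ for every $\gamma$. The ratios $C_6/(\mu C_4)$ and $C_8/(\mu^2C_4)$ are continuous in $\gamma$ and have finite limits (\ref{limits}), so they are bounded. The first two corrections thus conform to the conjecture.

(c) The results hold state by state. They therefore apply to thermal and generalized Gibbs states, with the appropriate $\theta$ in (\ref{TL}). The filling must decay fast enough for the moments to exist; slowly decaying fillings modify even the leading tail \cite{BD}.

(d) The sign of $C_6$ distinguishes the two quantum regimes without an absolute calibration of $n(p)$. The product $p^4n(p)$ approaches its plateau from below in the mean-field regime and from above in the Tonks-Girardeau regime. In a trap at $p^2=10\mu_0$, the $1/p^6$ term changes the apparent value of $C_4$ by about $-17\%$ and $+13\%$, respectively.

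\medskip
{\it Summary.}
We have extended the exact short-distance expansion of the Lieb-Liniger one-body correlation function from order $z^4$ to order $|z|^7$, Eqs.~(\ref{main})--(\ref{G7}), in every eigenstate and at every repulsive coupling. This gives the $1/p^6$ and $1/p^8$ terms of the momentum distribution, Eq.~(\ref{tail}). In the ground state the coefficients follow from Eq.~(\ref{ground}), and Eq.~(\ref{c5}) answers the question raised in \cite{ODML}.

\end{document}
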